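\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Unitary Fermi superfluid beyond the ideal gas of excitations:\\
thermodynamics and sound modes from interacting phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sound modes of the superfluid unitary Fermi gas are usually computed from an ideal gas of elementary excitations. We derive the leading correction to this description at low temperature. For any Galilean superfluid with short-range forces, we obtain the free energy through order $T^8$ in closed form, at any subsonic counterflow velocity and in terms of ground-state properties only. The normal density $\rho_n$ differs from Landau's formula by a universal term, equal to $2\rho_n^2/\rho$ at unitarity. Hence no temperature-independent spectrum reproduces both the entropy and the superfluid fraction at this order. Finally, we give both sound velocities and their weights in the density response. The second sound velocity has a $T^4\ln T$ term fixed by the Bertsch parameter alone.
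\end{abstract}

\maketitle

\section{Introduction}

A Fermi gas at infinite scattering length has no small parameter, and its equilibrium properties are universal functions of $x=T/T_F$, with $T_F$ the Fermi temperature. Its equation of state \cite{Ku} and both of its sound modes \cite{Li,Yan} have been measured. Exact statements about its superfluid phase at nonzero temperature, however, remain scarce.

A widely used description follows Landau \cite{Landau} and treats the normal fluid as an ideal gas of phonons and gapped fermions \cite{Bulgac,Salasnich}. Bighin, Cappellaro and Salasnich \cite{BCS} computed in this way the superfluid fraction, the two sound velocities and the weights of the two modes in the density response. They found good agreement with Ref.~\cite{Li} as a function of $T/T_c$, where $T_c$ is the critical temperature. Their spectra are independent of temperature, and the error of this assumption is not estimated.

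Controlled results exist in two limits. At weak coupling, Fermi-liquid corrections to the fermionic normal density are known \cite{Leggett,Taillat}. At low temperature and any coupling, the effective theory of the phase \cite{GWW,SW} applies. Its thermodynamics has been worked out at one loop, which gives the $T^4$ terms of the free phonon gas, both at finite counterflow \cite{Carter,KNP} and without Galilean symmetry \cite{BPS}. Phonon interactions are known to produce a $T^4\ln T$ shift of the collisionless sound velocity \cite{AK,EM} and a $k^5\ln k$ term in the spectrum \cite{SW,EM}. A logarithm in the free energy at order $T^8$ is therefore expected, as in the pion gas \cite{GL}, whose treatment is the model for ours. We are not aware of a calculation of this order for the normal density or the hydrodynamic sound modes.

The present paper provides that calculation. We find the two-loop free energy at arbitrary counterflow, Eq.~(\ref{main}), and from it the first correction to Landau's formula,
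\beq
\rho_n=\rho_n^{\rm L}+\tfrac12\left[(1+g)(1+6g)+3g'\right]\frac{\rho_n^2}{\rho}+O(T^{10}\ln T).
\label{intro}
\eeq
Here $\rho$ is the mass density, $c$ is the sound velocity at $T=0$, $g=d\ln c/d\ln\rho$ and $g'=dg/d\ln\rho$. The term $\rho_n^{\rm L}$ is Landau's normal density for a temperature-independent spectrum that reproduces the exact equation of state. We then expand every quantity considered in Ref.~\cite{BCS} through the order at which interactions first appear. Our results are asymptotic as $T\to0$ and involve no approximation in the coupling. They do not address the vicinity of $T_c$.

\section{Describing the superfluid from interacting phonons}

We set $\hbar=k_B=1$. The state with normal velocity $\bw$ in the rest frame of the superfluid has statistical weight $\exp[-(\hat H-\mu\hat M-\bw\cdot\hat{\mathbf P})/T]$, where $\hat M$ and $\hat{\mathbf P}$ are the total mass and momentum. Let $P(\mu,T,w)$ be its pressure and $f(\rho,T,w)=\mu\rho-P$ its free-energy density. The normal density is \cite{Khalatnikov}
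\beq
\rho_n=-\left.\frac{\partial^2f}{\partial w^2}\right|_{w=0}.
\label{defn}
\eeq

Our only assumption is the standard one, that the phase is the only gapless field and has a local effective Lagrangian. Broken pairs then contribute terms that are exponentially small in $1/T$. Galilean invariance gives \cite{GWW,SW}
\beq
\mathcal L=P_0\!\left(\mu-\dot\varphi-\tfrac12(\nabla\varphi)^2\right)+\dots,
\eeq
where $P_0(\mu)$ is the ground-state pressure. The omitted terms contain an even number of extra derivatives.

Since $P_0'=\rho$ and $d/d\mu=(\rho/c^2)\,d/d\rho$, one has $P_0''=\rho/c^2$, $P_0'''=a_3\rho/c^4$ and $P_0''''=a_4\rho/c^6$, with
\beq
a_3=1-2g,\qquad a_4=(1-2g)(1-4g)-2g'.
\eeq
We set $c=1$ for the moment and rescale $\varphi\to\varphi/\sqrt\rho$. Up to a constant and a total derivative,
\begin{align}
\mathcal L={}&\frac{\dot\varphi^2-(\nabla\varphi)^2}{2}
+\frac1{\sqrt\rho}\left[\frac{\dot\varphi(\nabla\varphi)^2}{2}-\frac{a_3\dot\varphi^3}{6}\right]\nonumber\\
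&+\frac1\rho\left[\frac{(\nabla\varphi)^4}{8}-\frac{a_3\dot\varphi^2(\nabla\varphi)^2}{4}+\frac{a_4\dot\varphi^4}{24}\right]+\dots
\label{lag}
\end{align}
The higher-derivative quadratic terms give the bare spectrum $\omega_k=k+ak^3+bk^5+\dots$. We work in $d=3+2\epsilon$ spatial dimensions and write $\int_k=\int d^dk/(2\pi)^d$.

We first identify the relevant diagrams. In imaginary time the propagator is $[(\omega_n-i\bw\cdot\bk)^2+k^2]^{-1}$, with $\omega_n$ a Matsubara frequency. The real part of its denominator is at least $(1-w^2)(\omega_n^2+k^2)$. Every field in a vertex carries a derivative, so for $w<1$ no line is singular at small momentum. The expansion is thus free of infrared divergences, whatever the sign of $a$. Diagrams with a line forced to zero momentum vanish.

The only scale left in the integrals is $T$. A diagram with $\ell$ loops and $2j$ extra derivatives therefore scales as $T^{4\ell+2j}$, up to ultraviolet logarithms. Through order $T^8$ we need the one-loop term, which is the ideal gas with spectrum $\omega_k$, and the two-loop diagrams of Eq.~(\ref{lag}). The first omitted terms are $O(T^{10}\ln T)$.

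The two-loop frequency sums are performed by the usual cutting rule \cite{DMB,Schubring}. The result contains a vacuum term, a term with one Bose factor times the on-shell vacuum self-energy, and a term with two Bose factors times the tree-level forward amplitude $\mathcal M$. Momentum conservation removes $\bw$ from the energy denominators, so it enters only through $n_\bk=[e^{(k-\bw\cdot\bk)/T}-1]^{-1}$. The vacuum term is scaleless and vanishes. The self-energy is a polynomial times $(k^2-\omega^2)^{\epsilon}$, which vanishes on shell for $\epsilon>0$. The two-loop pressure is then
\beq
P_2=\frac12\int_k\int_{k'}\frac{n_\bk n_{\bk'}}{4kk'}\,\mathcal M(\bk,\bk').
\label{P2}
\eeq

With all legs incoming, the cubic vertex is
\beq
V_3=\frac{i}{\sqrt\rho}\Big[\sum_{\rm cyclic}\omega_1\,\bk_2\cdot\bk_3-a_3\,\omega_1\omega_2\omega_3\Big].
\eeq
Let two legs carry $(k,\bk)$ and $\sigma(k',\bk')$, with $\sigma=\pm1$, and let $z=\hat\bk\cdot\hat\bk'$. Then
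\beq
V_3=-\frac{2i\sigma}{\sqrt\rho}\,kk'(k+\sigma k')(g+z),
\eeq
and the third leg has $\omega_3^2-k_3^2=2\sigma kk'(1-z)$. Summing $-|V_3|^2/(\omega_3^2-k_3^2)$ over $\sigma$ and adding the quartic vertex gives
\begin{align}
\mathcal M=\frac{k^2k'^2}{\rho}\Big[&1+2z^2-2a_3(1+2z)+a_4\nonumber\\
&-\frac{8(g+z)^2}{1-z}\Big].
\label{M}
\end{align}
As a check, take the Chaplygin gas, $g=-1$ and $g'=0$, which is equivalent to a relativistic membrane \cite{Hoppe}. Equation~(\ref{M}) becomes $2(kk'-\bk\cdot\bk')^2/\rho$, which is indeed Lorentz invariant.

It remains to pass to fixed density. To second order, the Legendre transform adds $(\partial_\mu P_1)^2/2P_0''$ to $f$, where $P_1$ is the one-loop pressure. At leading order $\partial_\mu P_1=-g\int_k k\,n_\bk$. The interaction term of the free energy is therefore
\beq
f_2=\frac1{2\rho}\int_k\int_{k'}kk'\,n_\bk n_{\bk'}\,G(z),
\label{f2}
\eeq
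where $G=g^2-\rho\mathcal M/(4k^2k'^2)$ reads
\begin{align}
G(z)&=\frac{2(1+g)^2}{1-z}-A-(1+2g)z-\frac{z^2}{2},\label{G}\\
A&=2+\tfrac72g+g^2-\tfrac12g'.
\end{align}
The function $kk'G/\rho$ is the Landau interaction function of the phonon gas. Its collinear pole is the source of the logarithm found in Ref.~\cite{AK}.

\section{Universal thermodynamics at two loops}

We write $v=w/c$, $\gamma=(1-v^2)^{-1/2}$ and $y=(1-vt)^{-1}$, where $t$ is the cosine of the angle between $\bk$ and $\bw$. Brackets denote averages over the directions of all momenta involved. In three dimensions,
\beq
Y_p\equiv\av{y^p}=\frac{(1-v)^{1-p}-(1+v)^{1-p}}{2(p-1)v},
\eeq
so that $Y_p=1+p(p+1)v^2/6+O(v^4)$. We also define
\beq
p_0=\frac{\pi^2T^4}{90c^3},\qquad \alpha=a\left(\frac{\pi T}{c}\right)^2,
\eeq
where $\omega_k=ck(1+ak^2+\dots)$ in ordinary units. Expanding the one-loop term $T\int_k\ln[1-e^{-(\omega_k-\bw\cdot\bk)/T}]$ in $a$ and $b$ gives
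\beq
f_1=-p_0\left[Y_3-\tfrac{40}{7}\alpha Y_6+96\alpha^2Y_9\right]+b\int_k k^5n_\bk .
\label{f1}
\eeq

The polynomial part of $G$ needs only the energy, momentum and stress of the free gas:
\begin{align}
\int_k k\,n_\bk&=p_0\gamma^6(3+v^2),\qquad \int_k \bk\,n_\bk=4p_0\gamma^6\,\bw,\nonumber\\
\int_k \frac{k_ik_j}{k}\,n_\bk&=p_0\gamma^4\delta_{ij}+4p_0\gamma^6w_iw_j .
\end{align}
It contributes $-p_0^2\gamma^{12}Q/\rho$ to $f_2$, with
\beq
Q=\frac A2(3+v^2)^2+8(1+2g)v^2+\frac{3+2v^2+11v^4}{4}.
\label{Q}
\eeq

The pole of $G$ contributes $(1+g)^2J/\rho$, where $J=\int_k\int_{k'}kk'n_\bk n_{\bk'}/(1-z)$. We change variables by the acoustic Lorentz boost that makes $n_\bk$ isotropic. It preserves $d^dk/k$ and $kk'(1-z)$, replaces each remaining factor $k$ by $\gamma k(1+vt)$, and replaces $T$ by $\gamma T$. With $h=(1+vt)^3$ and $I_p(T)=\int_k k^p/(e^{k/T}-1)$, we get
\begin{align}
J&=\gamma^6I_1(\gamma T)^2\left\langle\frac{hh'}{1-z}\right\rangle,\\
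\int_k k^5n_\bk&=\gamma^6I_5(\gamma T)\av{h^2}.
\end{align}
Using $2hh'=h^2+h'^2-(h-h')^2$ and $\av{(1-z)^{-1}}=(d-2)/(d-3)$, we find
\beq
\left\langle\frac{hh'}{1-z}\right\rangle=\frac{d-2}{d-3}\av{h^2}-H,\quad
H=\left\langle\frac{(h-h')^2}{2(1-z)}\right\rangle .
\eeq

The average $H$ is finite at $d=3$. The Legendre coefficients of $h$ are $h_0=1+v^2$, $h_1=3v+3v^3/5$, $h_2=2v^2$ and $h_3=2v^3/5$. For the Legendre polynomials one has $\av{[1-P_l(z)]/(1-z)}=\sum_{j=1}^l1/j$. The addition theorem then gives
\begin{align}
H&=\sum_{l=1}^3\frac{h_l^2}{2l+1}\sum_{j=1}^l\frac1j
=3v^2+\tfrac{12}{5}v^4+\tfrac{17}{105}v^6,\label{H}\\
\av{h^2}&=1+5v^2+3v^4+\tfrac17v^6 .
\label{h2}
\end{align}
The pole at $d=3$ and the coefficient $b$ both multiply $\gamma^6\av{h^2}$. They appear only in the combination
\beq
B=b\,I_5+\frac{(1+g)^2}{\rho}\,\frac{d-2}{d-3}\,I_1^2,
\label{B}
\eeq
evaluated at temperature $\gamma T$.

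We fix $b$ at zero temperature. For $a\ne0$, the shift of a physical phonon comes from virtual splitting into nearly parallel phonons, with momentum fractions $s$ and $1-s$ and transverse momentum $\mathbf l$. Their energy exceeds that of the parent by $l^2/[2s(1-s)k]-3as(1-s)k^3$. Second-order perturbation theory with the vertex $V_3$ gives
\begin{align}
\delta\omega_k={}&-\frac{(1+g)^2k^5}{4\pi\rho}\int_0^1\!ds\int\!\frac{d^{d-1}l}{(2\pi)^{d-1}}\nonumber\\
&\times\frac{s^2(1-s)^2}{l^2-6as^2(1-s)^2k^4}.
\end{align}
Its real part is
\beq
\beta k^5\left[\frac1\epsilon+\gamma_E-\ln4\pi+\ln(6|a|k^4)-\frac{47}{15}\right],
\eeq
where $\beta=(1+g)^2/(480\pi^2\rho)$ and $\gamma_E$ is Euler's constant. This agrees with Eq.~(31) of Ref.~\cite{EM}. For $g\neq-1$ we may therefore write
\beq
b=-\beta\left[\frac1\epsilon+\gamma_E-\ln4\pi+\ln(6k_0^2)-\frac{47}{15}\right].
\label{b}
\eeq
The finite wave number $k_0$ can be read off the ground-state spectrum,
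\beq
{\rm Re}\,\omega_k=ck(1+ak^2)+\beta k^5\ln\frac{|a|k^4}{k_0^2}+\dots
\label{spectrum}
\eeq

We now insert Eq.~(\ref{b}) in Eq.~(\ref{B}). At $d=3$ one has $I_1=3p_0$ and $I_5=240\pi^2I_1^2$. To first order in $\epsilon$,
\beq
\frac{I_p}{I_p|_{d=3}}=1+\epsilon\left(2\ln T+2\chi_{p+3}+\gamma_E-2-\ln\pi\right),
\eeq
with $\chi_q=\Gamma'(q)/\Gamma(q)+\zeta'(q)/\zeta(q)$. The two poles cancel. This is a second check, since $b$ was fixed at $T=0$ and the cancellation relies on $7\zeta(8)=6\zeta(4)^2$. What remains is $B(T)=9(1+g)^2(p_0^2/\rho)\ln(T/T_*)$, with
\beq
T_*=\sqrt{\tfrac32}\;e^{\chi_8-2\chi_4-47/30}\,ck_0\simeq0.176\,ck_0 .
\eeq

Collecting all terms and restoring $c$, we obtain our main result:
\begin{widetext}
\beq
f=f_0(\rho)-p_0\left[Y_3-\frac{40}{7}\alpha Y_6+96\alpha^2Y_9\right]
+\frac{p_0^2}{\rho c^2}\left\{9(1+g)^2\gamma^{14}\left[\av{h^2}\ln\frac{\gamma T}{T_*}-H\right]-\gamma^{12}Q\right\}+O(T^{10}\ln T).
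\label{main}
\eeq
\end{widetext}
Here $f_0$ is the ground-state energy density, and $Q$, $H$ and $\av{h^2}$ are the polynomials (\ref{Q}), (\ref{H}) and (\ref{h2}). The formula holds at any fixed $v<1$, throughout the BCS-BEC crossover.

An ideal gas does not give this result even when supplied with the exact spectrum (\ref{spectrum}). It would contain $\frac12\ln(|a|T^4)$ in place of $\ln T$. Interactions between thermal phonons cancel half of the temperature logarithm and all of $\ln|a|$.

At unitarity $c=v_F\sqrt{\xi/3}$, where $v_F$ is the Fermi velocity and $\xi$ is the Bertsch parameter. Hence $g=1/3$, $g'=0$ and $A=59/18$. We introduce
\beq
\nu=\frac{4p_0}{\rho c^2}=\frac{3\sqrt3\,\pi^4}{40\,\xi^{5/2}}\,x^4,\qquad
L=\ln\frac{e^{31/32}T_*}{T}.
\eeq
By scale invariance $L=\ln(x_0/x)$, with $x_0$ a pure number. The curvature parameter $\lambda$ of Ref.~\cite{BCS} enters through $\alpha=9\pi^2\lambda x^2/(32\xi^2)$. For $N$ atoms of mass $m$, we write the free energy at $w=0$ as $N\epsilon_F\Phi(x)$, with $\epsilon_F$ the Fermi energy. Equation~(\ref{main}) then gives
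\beq
\Phi=\frac35\xi-\frac{\xi\nu}{6}\left[1-\frac{40}{7}\alpha+96\alpha^2+4\nu L\right].
\label{Phi}
\eeq
Here and below, the error of a series in square brackets is $O(x^6\ln x)$.

The model of Ref.~\cite{BCS}, supplied with the exact $\xi$ and $\lambda$, is thus exact through order $x^6$. Its leading error is the missing term $(9\pi^8/800\,\xi^4)\,x^8\ln x$ in $\Phi$.

The operator $T\partial_T$ maps $\nu$, $\alpha$ and $L$ to $4\nu$, $2\alpha$ and $-1$. The entropy, heat capacity and energy follow:
\begin{align}
\frac{TS}{Nmc^2}&=\nu\left[1-\tfrac{60}{7}\alpha+192\alpha^2+\nu(8L-1)\right],\label{S}\\
\frac{TC_V}{Nmc^2}&=3\nu\left[1-\tfrac{100}{7}\alpha+448\alpha^2+\nu\left(\tfrac{56}{3}L-5\right)\right],\label{C}\\
\frac{E}{Nmc^2}&=\tfrac9{10}+\nu\left[\tfrac34-\tfrac{50}{7}\alpha+168\alpha^2+\nu(7L-1)\right].\label{E}
\end{align}

\section{Superfluid fraction beyond Landau's formula}

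At unitarity, the expression in braces in Eq.~(\ref{main}) equals $-16L-(192L-88/3)v^2+O(v^4)$. Equation~(\ref{defn}) then gives the normal fraction,
\beq
\frac{\rho_n}{\rho}=\nu\left[1-20\alpha+720\alpha^2+\nu\left(24L-\tfrac{11}{3}\right)\right].
\label{rhon}
\eeq
The equation of state (\ref{Phi}) already determines $\xi$, $\alpha$ and $L$. Through order $x^8$, the superfluid fraction $1-\rho_n/\rho$ therefore follows from it with no further parameter.

One may ask whether a readjusted spectrum could reproduce both Eq.~(\ref{Phi}) and Eq.~(\ref{rhon}) within the ideal gas. To answer this we return to Eq.~(\ref{f2}), in general dimension and with $c=1$. The radial integrals give $f_2=\av{G\,ee'}/2\rho$, where $e=I_1(T)\,y^{d+1}$ is the energy density of the phonons moving in a given direction. Therefore
\beq
f_2=\frac{\av{G}\av{e^2}}{2\rho}-\frac{\av{G\,(e-e')^2}}{4\rho}.
\label{split}
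\eeq

The first term is proportional to $\av{(yT)^{2d+2}}$. For every $\bw$, it equals the change in the ideal-gas free energy caused by adding a suitable multiple of $k^{d+2}$ to the spectrum. At $d=3$ it combines with $b$ into $\av{(yT)^8[\ln(yT)+{\rm const}]}$, which corresponds to adding $k^5(\ln k+{\rm const})$.

The second term is finite and vanishes at $w=0$. The modified spectrum thus reproduces the exact equation of state to this order. Among spectra with an expansion in powers and logarithms of $k$, it is the only one that does so, up to higher-order terms. Indeed, a term $k^p\ln^jk$ changes $f$ by a nonzero multiple of $T^{p+d}\ln^jT$. Landau's formula,
\beq
\rho_n^{\rm L}=-\frac1d\int_k k^2\,\frac{\partial}{\partial\omega_k}\frac{1}{e^{\omega_k/T}-1},
\eeq
evaluated with this spectrum, accounts for everything except the second term of Eq.~(\ref{split}).

For small $w$ one has $e-e'=(d+1)I_1\,\bw\cdot(\hat\bk-\hat\bk')$. Averaging its square over the direction of $\bw$ gives $2(d+1)^2I_1^2w^2(1-z)/d$. At leading order $\rho_n=(d+1)I_1/d$, so Eq.~(\ref{defn}) yields
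\beq
\rho_n-\rho_n^{\rm L}=D_d\,\frac{\rho_n^2}{\rho},\qquad D_d=d\,\av{(1-z)G(z)}.
\label{defect}
\eeq
The factor $1-z$ removes the collinear pole. Using $\av{z^2}=1/d$ and the vanishing of odd moments,
\beq
D_d=\tfrac12\left[1+(d+4)g+2d\,g^2+d\,g'\right].
\label{D}
\eeq

For $d=3$ this is Eq.~(\ref{intro}). It gives $D_3=2$ at unitarity and $D_3=3$ in the BEC limit, where $g=1/2$. Since $D_3\neq0$, no readjustment of the spectrum can succeed. The term is the phonon analogue of the backflow correction in a superfluid Fermi liquid \cite{Leggett}, but here the ground-state equation of state fixes its coefficient.

Equation~(\ref{D}) can be tested against an exactly solvable microscopic model. The Tonks-Girardeau gas \cite{Girardeau} has $d=1$, $g=1$ and $g'=0$, so we predict $D_1=4$. It is equivalent to free fermions, with $\rho=m^2c/\pi$. At fixed density and phase winding, the numbers of right and left movers are separately fixed. Their energies in the statistical weight are $(c\mp w)p+p^2/2m$, with $p$ measured from the Fermi point. The Sommerfeld expansion gives
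\beq
f-f_0=-\frac{\pi T^2}{6c}\av{y}-\frac{2\pi^3T^4}{45m^2c^5}\av{y^5}+O(T^6),
\eeq
where now $\av{y^p}=1+p(p+1)v^2/2+O(v^4)$.

An ideal phonon gas with a $k^3$ term fitted to this equation of state has $\av{y^4}$ in place of $\av{y^5}$. Hence $\rho_n-\rho_n^{\rm L}=4\pi^3T^4/(9m^2c^7)$. At leading order $\rho_n=\pi T^2/3c^3$, so this difference is exactly $4\rho_n^2/\rho$, as predicted.

\section{Velocities and mixing of the two sounds}

In the hydrodynamic limit, taken at fixed $T$, the first and second sound velocities $u_1>u_2$ are the positive roots of \cite{Landau,Khalatnikov}
\beq
(u^2-c_{10}^2)(u^2-c_{20}^2)=(c_{10}^2-c_T^2)\,c_{20}^2 .
\label{landau}
\eeq
For a scale-invariant gas, the adiabatic, isothermal and entropic velocities are given by \cite{BCS}
\begin{align}
c_{10}^2&=\frac{10E}{9Nm},\qquad c_{10}^2-c_T^2=\frac{4TC_V}{9Nm},\nonumber\\
c_{20}^2&=\frac{TS^2}{NmC_V}\,\frac{\rho-\rho_n}{\rho_n}.
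\end{align}
Equations~(\ref{S}), (\ref{C}) and (\ref{rhon}) give $c_{20}^2=c^2(1+\eta)/3$, with
\beq
\eta=\tfrac{120}{7}\alpha-\tfrac{20016}{49}\alpha^2+\nu\left(\tfrac{17}{3}-\tfrac{80}{3}L\right).
\eeq

Mixing shifts the two roots by opposite amounts: $u_1^2=c_{10}^2+\delta$ and $u_2^2=c_{20}^2-\delta$, where $\delta=(c_{10}^2-c_T^2)c_{20}^2/(u_1^2-c_{20}^2)$. A first iteration gives $\delta=2\nu c^2/3$ and $u_1^2=c^2(1+3\nu/2)$. It follows that
\beq
u_1^2-c_{20}^2=\tfrac23c^2\left[1-\tfrac12\eta+\tfrac94\nu\right],
\label{den}
\eeq
and a second iteration gives
\beq
\frac{\delta}{c^2}=\frac{2\nu}{3}\left[1+\tfrac{80}{7}\alpha-\tfrac{15272}{49}\alpha^2+\nu\left(\tfrac54-\tfrac{64}{3}L\right)\right].
\eeq
The two velocities are therefore
\begin{align}
\frac{u_1^2}{c^2}&=1+\nu\left[\tfrac32-\tfrac{20}{63}\alpha-\tfrac{3104}{147}\alpha^2-\nu\left(\tfrac{58}{9}L+\tfrac{5}{18}\right)\right],\label{u1}\\
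\frac{u_2^2}{c^2}&=\frac13\left[1+\tfrac{120}{7}\alpha-\tfrac{20016}{49}\alpha^2-\nu\left(\tfrac{80}{3}L-\tfrac{11}{3}\right)\right].\label{u2}
\end{align}

The logarithmic term of $3u_2^2/c^2$ is $-2\sqrt3\,\pi^4\xi^{-5/2}x^4\ln(1/x)$. As $x\to0$ it exceeds the shift $-2\nu$ due to mixing. A theory that keeps mixing but neglects phonon interactions thus omits a term asymptotically larger than the one it keeps. If the curvature $a$ vanished, this term would be the leading departure of $u_2$ from $c/\sqrt3$.

\section{Weights in the density response}

Let $W_1$ and $W_2=1-W_1$ be the amplitudes of the two modes excited by a density perturbation \cite{Hu,BCS}. Using $u_1^2u_2^2=c_T^2c_{20}^2$, one has
\beq
W_2=\frac{(c_{20}^2-u_2^2)\,u_1^2}{(u_1^2-u_2^2)\,c_{20}^2}=\frac{u_1^2-c_T^2}{u_1^2-u_2^2}.
\eeq
Since $u_1\ge c_{10}$, this gives $W_2\ge1-c_T^2/c_{10}^2=2TC_V/5E$ throughout the superfluid phase. This elementary bound is a form of the known link between $W_2$ and the Landau-Placzek ratio \cite{Hu}. It shows that mixing is present at every $T>0$.

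To expand $W_2$, we use $u_1^2-c_T^2=(c_{10}^2-c_T^2)u_1^2/(u_1^2-c_{20}^2)$ and $u_1^2-u_2^2=u_1^2-c_{20}^2+\delta$. Equation~(\ref{den}) then gives
\beq
W_2=\frac{TC_V}{Nmc^2}\left[1+\eta+\tfrac34\eta^2-4\nu\right].
\eeq
Inserting Eq.~(\ref{C}), we obtain
\beq
W_2=3\nu\left[1+\tfrac{20}{7}\alpha+\tfrac{736}{49}\alpha^2-\nu\left(8L+\tfrac{10}{3}\right)\right].
\label{W2}
\eeq
The weak response of second sound at low temperature, noted in Ref.~\cite{BCS}, is thus fixed through order $x^8$. To leading order its weight is three times the normal fraction. The logarithmic correction lowers the weight, whereas it raises the normal fraction.

\section{Conclusions}

We have carried the two-fluid thermodynamics of a Galilean superfluid to the first order at which its excitations interact. Equation~(\ref{main}) gives the free energy at any subsonic counterflow, and Eq.~(\ref{intro}) gives the resulting correction to Landau's normal density. For the unitary gas, Eqs.~(\ref{Phi}), (\ref{rhon}), (\ref{u1}), (\ref{u2}) and (\ref{W2}) are the exact low-temperature forms of the quantities modelled in Ref.~\cite{BCS}. The coefficients of their logarithms depend on $\xi$ alone, and the excess $2\rho_n^2/\rho$ contains no parameter at all. The constants $\lambda$ and $x_0$ belong to the ground-state spectrum and have not been computed here.

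The new terms are numerically small. For $\xi\simeq0.38$ one has $\nu\simeq142\,x^4$. With the parameters of Ref.~\cite{BCS}, broken pairs match the phonon normal density near $x=0.05$. Below that point $\nu<10^{-3}$, and the logarithmic term changes $u_2^2$ by at most a few percent per unit of $L$. Our results therefore establish how accurate the ideal phonon gas is, and they give exact constraints on many-body theories of the superfluid phase. A similar treatment closer to $T_c$ would require the interactions of the fermionic excitations and remains open.

\end{document}
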